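\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\SF{\mathscr F}
\newcommand\ii{\mathrm{i}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Hypoelliptic derivative formulas from Landau's inequality]
{Hypoelliptic derivative formulas\\ from Landau's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
  A short proof is given of the theorem of Arnaudon and Thalmaier that
  derivatives of hypoelliptic heat semigroups and harmonic functions are
  represented by local weights with moments of all orders. The derivative
  flow, the Malliavin covariance and Norris' lemma play no part in it.
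  Starting from the qualitative form of H\"ormander's theorem, we deduce from
  Landau's inequality for functions of one real variable that solutions
  $0\le F\le1$ of the backward heat equation satisfy
  $|dF|\le C_\varepsilon F^{1-\varepsilon}$ at any given point. The weight is
  then supplied by the Radon--Nikodym theorem. It is a function of the time
  and place at which the diffusion leaves a prescribed space-time cylinder.
\end{abstract}

\maketitle
\tableofcontents

\noindent{\em Keywords}: Hypoelliptic diffusion, derivative formula, exit
distribution, Landau's inequality

\section{Introduction}\label{Sect1}\noindent
Let $A_0,A_1,\dots,A_r$ be smooth vector fields on an $n$-dimensional manifold
$M$, and let $Z$ be a Brownian motion in $\R^r$ with respect to a filtration
$(\SF_t)$ satisfying the usual conditions. We write $X_t(x)$, $t<\zeta(x)$,
for the maximal solution, started at $x$, of the Stratonovich equation
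\begin{equation*}
  \delta X=\sum_{j=1}^rA_j(X)\,\delta Z^j+A_0(X)\,dt.
\end{equation*}
Its generator and its minimal semigroup are
\begin{equation*}
  L=A_0+\frac12\sum_{j=1}^rA_j^2,\qquad
  P_tf(x)=\E\bigl[f(X_t(x))\,1_{\{t<\zeta(x)\}}\bigr],
\end{equation*}
and $\tau_D(x)$ denotes its first exit time from a set $D$. With $s$ the first
coordinate on $\R\times M$, our standing assumption is the parabolic
H\"ormander condition
\begin{equation}\tag{H1}\label{H1}
  \operatorname{Lie}(\partial_s+A_0,A_1,\dots,A_r)(z)=T_z(\R\times M)
  \quad\text{for all }z\in\R\times M.
\end{equation}

Under \eqref{H1}, Arnaudon and Thalmaier \cite[Theorems 7.1 and 7.2]{AT}
proved that
\begin{equation}\label{eq:Goal}
  d(P_tf)_xv=\E\bigl[f(X_t(x))\,1_{\{t<\zeta(x)\}}\,\Phi v\bigr],
  \qquad v\in T_xM,
\end{equation}
for bounded measurable $f$, together with the corresponding formula for
$L$-harmonic functions. The weight $\Phi$ has moments of all orders, and it
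can be chosen to be known by the time $X(x)$ leaves an arbitrarily small
neighbourhood of $x$. For elliptic $L$ such formulas are found in
\cite{EL}, and in local form in \cite{Th,TW}.

The proof in \cite{AT} follows Bismut \cite{Bi} in perturbing the driving
Brownian motion. The flow, a Girsanov density, the inverse Malliavin
covariance, a cutoff process and a stopping time are all differentiated with
respect to the perturbation. Besides H\"ormander's theorem, that proof quotes
the fact that the inverse covariance, taken at an exit time, has moments of
all orders. For fixed times this estimate was simplified by Norris \cite{No}
and again by Hairer \cite{Ha}. More direct formulas are available for
operators of special structure \cite{GW,WZ,Wa}, and gradient bounds for drifts
of cascade type have recently been derived from the maximum principle
\cite{PR}. We know of no earlier proof of the general theorem that avoids the
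Malliavin covariance.

The purpose of this note is to give such a proof. Of the two results just
mentioned we keep only H\"ormander's theorem, which is what gives the
left-hand side of \eqref{eq:Goal} a meaning, here as in \cite{AT}. No
quantitative form of it is needed. Smoothness of a kernel does not in itself
produce a weight with all moments (Example~\ref{Circle}). What has to be shown
is that an exit event of small probability $q$ has a probability whose
derivative in the starting point is $O(q^{1-\varepsilon})$. We obtain this
from It\^o's formula and Taylor's formula of order two.

The tools are classical. Lemma~\ref{Landau} is Landau's inequality \cite{La},
in the form which Kallman and Rota \cite{KR} gave it for contraction
semigroups. Its iteration by logarithmic convexity is a standard device, see
for instance \cite[\S12]{Ham}. Localization by a change of time is taken from
\cite{TW,AT}. The principle that a small semimartingale has small coefficients
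also underlies Norris' lemma, which Hairer \cite{Ha} derives from a pathwise
interpolation inequality. Here the principle is applied to the solution of the
heat equation itself, and only to expectations, so that no exceptional events
have to be estimated.

Section~\ref{Sect2} recalls H\"ormander's theorem and what it says about exit
distributions. Section~\ref{Sect3} contains the main estimate. In
Section~\ref{Sect4} we construct the weight and deduce both theorems of
Arnaudon and Thalmaier. Section~\ref{Sect5} compares our weight with theirs.

\section{Hypoellipticity and Exit Distributions}\label{Sect2}\noindent
Let $\hat L=\partial_s+L$, and fix a Riemannian volume $\vol$ on $M$. The
following is the only result that we quote beyond textbook stochastic calculus
and functional analysis. Part (a) is \cite[Theorem 1.1]{Ho}, and part (b) is
its standard consequence for diffusions, see \cite{IK}.

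\begin{thm}[H\"ormander]\label{Hormander}
  Under \eqref{H1} the following hold.
  \begin{itemize}
  \item[(a)] A distribution $F$ with $\hat LF=0$ on an open subset of
    $\R\times M$ is a smooth function there.
  \item[(b)] One has $P_tf(x)=\int p(t,x,y)f(y)\vol(dy)$, where $p$ is smooth
    on ${]0,\infty[}\times M\times M$ and $\partial_tp=L_xp$.
  \end{itemize}
\end{thm}

From now on we fix $x\in M$, $t>0$ and a relatively compact open neighbourhood
$D$ of $x$, and put
\begin{equation*}
  Q={]-\infty,t[}\times D,\qquad o=(0,x)\in Q.
\end{equation*}
For $z=(s,y)\in Q$, the space-time process $\hat X_h(z)=(s+h,X_h(y))$ leaves
$Q$ at the time $\sigma(z)=(t-s)\wedge\tau_D(y)<\zeta(y)$. Let $\mathscr B_b$
be the Banach space of bounded Borel functions on $\R\times M$ with the
supremum norm, and set
\begin{equation*}
  Hg(z)=\E\bigl[g(\hat X_{\sigma(z)}(z))\bigr],
  \qquad g\in\mathscr B_b,\ z\in Q.
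\end{equation*}
The next lemma is well known (compare \cite[Theorem 6.2]{FH}). We include the
routine deduction from Theorem~\ref{Hormander}.

\begin{lemma}\label{Smooth}
  $H$ is a continuous linear map from $\mathscr B_b$ to $C^\infty(Q)$, and
  $\hat LHg=0$.
\end{lemma}

\begin{proof}
  Let $F=Hg$ on $Q$ and $F=g$ elsewhere, and let
  $\hat P_hG(s,y)=P_h[G(s+h,\cdot)](y)$. The Markov property gives
  $F(z)=\E[F(\hat X_{h\wedge\sigma(z)}(z))]$. Hence
  \begin{equation}\label{eq:Mean}
    |\hat P_hF(z)-F(z)|\le2\sup|g|\;\mathbb P\{\sigma(z)\le h\}=O(h^2)
  \end{equation}
  as $h\to0$, uniformly on compact subsets of $Q$. For the last bound, take
  $\chi\in C_c^\infty(Q)$ equal to $1$ on the compact set. The probability is
  at most $\E|\chi(\hat X_{h\wedge\sigma(z)}(z))-\chi(z)|^4$, the fourth
  moment of an increment of an It\^o process with bounded coefficients.

  Let $\psi\in C_c^\infty(Q)$, and let $\hat L^*$ be the formal adjoint of
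  $\hat L$ for $dz=ds\otimes\vol$. By Theorem~\ref{Hormander}(b),
  \begin{equation*}
    \int\psi\,(\hat P_hG-G)\,dz=\int_0^h\!\!\int(\hat L^*\psi)\,\hat P_aG\,dz\,da
  \end{equation*}
  for $G\in C_c^\infty(\R\times M)$. Both sides integrate $G$ against finite
  signed measures, so the identity also holds for $G=F$. Dividing by $h$ and
  using \eqref{eq:Mean}, we get $\int F\,\hat L^*\psi\,dz=0$. By
  Theorem~\ref{Hormander}(a), $F$ agrees almost everywhere with some
  $\tilde F\in\mathscr B_b$ which is smooth on $Q$ and solves
  $\hat L\tilde F=0$ there. Since $P_a$ has a density,
  \begin{equation*}
    \frac1h\int_0^h\hat P_aF(z)\,da=\frac1h\int_0^h\hat P_a\tilde F(z)\,da
    \qquad\text{for every }z\in Q.
  \end{equation*}
  Letting $h\to0$ gives $F(z)=\tilde F(z)$, by \eqref{eq:Mean} on the left and
  by continuity on the right. Finally, $|Hg|\le\sup|g|$ shows that
  $H\colon\mathscr B_b\to C^\infty(Q)$ has a closed graph, so it is
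  continuous.
\end{proof}

Regularity of this kind does not account for the moments of the weight.

\begin{example}\label{Circle}
  On the circle, the Markov kernel $k(x,y)=(1-\cos(x-y))/2\pi$ is real
  analytic. Its logarithmic derivative $\partial_x\log k=\cot\frac{x-y}2$ has
  no third moment under $k(x,y)\,dy$. Any weight representing
  $\partial_x\int k(x,y)f(y)\,dy$ for all bounded $f$ has this function as its
  conditional expectation given $y$. Thus no such weight is in $L^3$.
\end{example}

\section{A Basic Interpolation Argument}\label{Sect3}\noindent
We first slow the space-time process down so that it never leaves $Q$. Choose
a real $\varphi\in C_c^\infty(Q)$ with $\varphi=1$ near $o$, and let
$(Y_\theta)_{\theta\ge0}$ solve
\begin{equation*}
  \delta Y=\sum_{j=1}^r(\varphi A_j)(Y)\,\delta Z^j+V(Y)\,d\theta,\qquad Y_0=o,
\end{equation*}
where $V=\varphi^2(\partial_s+A_0)-\frac12\sum_{j=1}^r\varphi\,(A_j\varphi)A_j$.
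The generator of $Y$ is $\varphi^2\hat L$. The coefficients vanish off the
compact set $\supp\varphi$, so $Y$ stays in this set for all time. On smooth
functions $G\colon Q\to\mathbb C$ we use the seminorm
\begin{equation}\label{eq:Norm}
  \|G\|=\sup_{\theta\ge0}\E|G(Y_\theta)|,\qquad\text{for which}\quad
  |G(o)|\le\|G\|\le\sup_{\supp\varphi}|G|.
\end{equation}
With $\ii=\sqrt{-1}$, define the operators
\begin{equation*}
  K_0=\varphi^2\hat L,\qquad K_j=K_0+\ii\varphi A_j-\tfrac12\quad(1\le j\le r),
\end{equation*}
and put $Z^0\equiv0$. By It\^o's formula, for $0\le j\le r$,
\begin{equation}\label{eq:Ito}
  e^{\ii Z^j_\theta}G(Y_\theta)-\int_0^\theta e^{\ii Z^j_a}(K_jG)(Y_a)\,da
\end{equation}
is a local martingale. Being bounded on bounded time intervals, it is a
martingale.

\begin{lemma}\label{Landau}
  For smooth $G$ and $0\le j\le r$ we have
  $\|K_jG\|^2\le4\,\|G\|\,\|K_j^2G\|$.
\end{lemma}

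\begin{proof}
  Fix $\theta\ge0$, and choose an $\SF_\theta$-measurable $\xi$ with $|\xi|=1$
  such that $\xi e^{\ii Z^j_\theta}(K_jG)(Y_\theta)\ge0$. Consider
  \begin{equation*}
    \gamma(h)=\E\bigl[\xi\,e^{\ii Z^j_{\theta+h}}\,G(Y_{\theta+h})\bigr],
    \qquad h\ge0.
  \end{equation*}
  By \eqref{eq:Ito}, differentiating $\gamma$ amounts to replacing $G$ by
  $K_jG$. Therefore $|\gamma|\le\|G\|$, $|\gamma''|\le\|K_j^2G\|$ and
  $\gamma'(0)=\E|(K_jG)(Y_\theta)|$. Taylor's formula gives
  \begin{equation*}
    \E|(K_jG)(Y_\theta)|\le\frac2h\,\|G\|+\frac h2\,\|K_j^2G\|,\qquad h>0.
  \end{equation*}
  Take the supremum over $\theta$ and the infimum over $h$.
\end{proof}

For $v\in T_xM$ we write $dG_ov$ for the derivative of $G$ at $o$ in the
direction $(0,v)$.

\begin{prop}\label{Main}
  For $v\in T_xM$ and $0<\varepsilon<1$ there is a constant $C$ such that
  \begin{equation*}
    |d(Hg)_ov|\le C\,\bigl(Hg(o)\bigr)^{1-\varepsilon}
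    \qquad\text{for all }g\in\mathscr B_b\text{ with }0\le g\le1.
  \end{equation*}
\end{prop}

\begin{proof}
  Let $F=Hg$, so that $0\le F\le1$, and put
  \begin{equation*}
    a_0=\|F\|,\qquad
    a_k=\max_{0\le j_1,\dots,j_k\le r}\|K_{j_1}\cdots K_{j_k}F\|.
  \end{equation*}
  As $K_0F=0$, the process $F(Y)$ is a nonnegative martingale, whence
  $a_0=F(o)$. By Lemma~\ref{Smooth} and \eqref{eq:Norm}, each $a_N$ is bounded
  by a constant $C_N$ independent of $g$.

  Lemma~\ref{Landau}, applied to $G=K_{j_2}\cdots K_{j_k}F$ and $j=j_1$, gives
  $a_k^2\le4a_{k-1}a_{k+1}$ for $k\ge1$. Thus $b_k=2^{k^2}a_k$ satisfies
  $b_k^2\le b_{k-1}b_{k+1}$, and convexity of $\log b_k$ yields
  \begin{equation}\label{eq:Convex}
    a_k\le b_k\le b_0^{1-k/N}\,b_N^{k/N}
    \le 2^{kN}C_N^{k/N}\,F(o)^{1-k/N},\qquad 0<k<N.
  \end{equation}
  (If one of $b_0,\dots,b_N$ vanishes, then so do $b_1,\dots,b_{N-1}$, and
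  \eqref{eq:Convex} still holds.)

  Near $o$, where $\varphi=1$, we have
  \begin{equation*}
    A_j=-\ii\bigl(K_j-K_0+\tfrac12\bigr)\quad(1\le j\le r),\qquad
    \partial_s+A_0=K_0-\frac12\sum_{j=1}^rA_j^2.
  \end{equation*}
  So near $o$ each element of
  $\operatorname{Lie}(\partial_s+A_0,A_1,\dots,A_r)$ is a noncommutative
  polynomial in $K_0,\dots,K_r$ with constant coefficients. By \eqref{H1}, one
  such element takes the value $(0,v)$ at $o$. Hence, by \eqref{eq:Norm},
  there are $c$ and $m\ge1$, independent of $g$, with
  \begin{equation}\label{eq:Words}
    |dF_ov|\le c\,(a_0+a_1+\dots+a_m).
  \end{equation}
  Since $F(o)\le1$, the claim follows from \eqref{eq:Convex} with
  $N\ge m/\varepsilon$.
\end{proof}

\section{Local Derivative Formulas}\label{Sect4}\noindent
Let $\sigma=\sigma(o)=t\wedge\tau_D(x)$, and let $v$ run through a basis of
$T_xM$. For Borel sets $B\subset\R\times M$ put
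\begin{equation*}
  \mu(B)=H1_B(o),\qquad\nu_v(B)=d(H1_B)_ov.
\end{equation*}
Then $\mu$ is the law of $(\sigma,X_\sigma(x))$. The set function $\nu_v$ is
finitely additive, and $|\nu_v(B)|\le C\mu(B)^{1-\varepsilon}$ by
Proposition~\ref{Main}. It is therefore a finite signed measure, absolutely
continuous with respect to $\mu$. Let $\rho_v$ be its density. If $\lambda>0$
and $B$ is either of the sets $\{\rho_v>\lambda\}$, $\{\rho_v<-\lambda\}$,
then
\begin{equation*}
  \lambda\,\mu(B)\le|\nu_v(B)|\le C\mu(B)^{1-\varepsilon},
  \qquad\text{so that}\quad\mu(B)\le(C/\lambda)^{1/\varepsilon}.
\end{equation*}
As $\varepsilon$ is arbitrary, $\rho_v\in L^p(\mu)$ for all $p<\infty$.

Set $\Phi v=\rho_v(\sigma,X_\sigma(x))$ and extend linearly in $v$. This
defines an $\SF_\sigma$-measurable random element $\Phi$ of $T_x^*M$ with
moments of all orders, and
\begin{equation}\label{eq:Weight}
  d(Hg)_ov=\E\bigl[g(\sigma,X_\sigma(x))\,\Phi v\bigr],
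  \qquad g\in\mathscr B_b,\ v\in T_xM.
\end{equation}
Indeed, \eqref{eq:Weight} holds for simple functions by construction, and both
sides are continuous on $\mathscr B_b$, the left one by Lemma~\ref{Smooth}.
The two theorems of Arnaudon and Thalmaier correspond to two choices of $g$.

\begin{thm}\label{ThmSemigroup}
  Suppose that \eqref{H1} holds on the manifold $M$. Given $x\in M$, $t>0$ and
  a relatively compact neighbourhood $D$ of $x$, there is an
  $\SF_{t\wedge\tau_D(x)}$-measurable random element $\Phi$ of $T_x^*M$,
  belonging to $L^p$ for all $1\le p<\infty$, such that
  \begin{equation*}
    d(P_tf)_xv=\E\bigl[f(X_t(x))\,1_{\{t<\zeta(x)\}}\,\Phi v\bigr]
  \end{equation*}
  for all bounded measurable $f\colon M\to\R$ and all $v\in T_xM$.
\end{thm}

\begin{proof}
  Shrinking $D$ only strengthens the assertion, so we may take $D$ open. Let
  $g(s,y)=P_{t-s}f(y)$ for $s\le t$, and $g=0$ for $s>t$. For $z=(s,y)\in Q$
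  the strong Markov property gives
  \begin{equation}\label{eq:Markov}
    g(\hat X_{\sigma(z)}(z))
    =\E\bigl[f(X_{t-s}(y))\,1_{\{t-s<\zeta(y)\}}\bigm|\SF_{\sigma(z)}\bigr].
  \end{equation}
  Taking expectations, we find $Hg=g$ on $Q$, so the left-hand side of
  \eqref{eq:Weight} is $d(P_tf)_xv$. On the right-hand side insert
  \eqref{eq:Markov} with $z=o$, and use that $\Phi$ is
  $\SF_\sigma$-measurable.
\end{proof}

Now let $M$ be compact with nonempty smooth boundary, and let $\tau(y)$ be the
time at which $X(y)$ first reaches $\partial M$. If $u\in C(M)$ is
$L$-harmonic in the interior, then $u(X_{h\wedge\tau(y)}(y))$, $h\ge0$, is a
bounded martingale. By $u(X_{\tau(y)}(y))$ we mean its terminal value, so that
$\tau(y)$ need not be assumed finite.

\begin{thm}\label{ThmHarmonic}
  Suppose that \eqref{H1} holds on the compact manifold $M$ with nonempty
  smooth boundary. Given $x\in M\setminus\partial M$ and a neighbourhood $D$
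  of $x$, there is an $\SF_{\tau_D(x)\wedge\tau(x)}$-measurable random element
  $\Phi$ of $T_x^*M$, belonging to $L^p$ for all $1\le p<\infty$, such that
  \begin{equation*}
    (du)_xv=\E\bigl[u(X_{\tau(x)}(x))\,\Phi v\bigr]
  \end{equation*}
  for all $v\in T_xM$ and all $u\in C(M)$ that are $L$-harmonic on
  $M\setminus\partial M$.
\end{thm}

\begin{proof}
  We may take $D$ open and relatively compact in $M\setminus\partial M$.
  Construct $\Phi$ on the manifold $M\setminus\partial M$ with $t=1$, and let
  $g(s,y)=u(y)$. By optional sampling,
  \begin{equation*}
    g(\hat X_{\sigma(z)}(z))
    =\E\bigl[u(X_{\tau(y)}(y))\bigm|\SF_{\sigma(z)}\bigr],\qquad z=(s,y)\in Q.
  \end{equation*}
  Conclude as before, with this identity in place of \eqref{eq:Markov}.
\end{proof}

\section{Concluding Remarks}\label{Sect5}\noindent
1. The weights of \cite{AT} depend on the stochastic equation chosen to
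represent $L$, as is pointed out there. The densities $\rho_v$ depend only on
$L$, $x$, $t$ and $D$. Moreover, any integrable $\Psi$ that satisfies
\eqref{eq:Weight} in place of $\Phi$ has
$\E[\Psi\mid\sigma,X_\sigma(x)]=\Phi$. Among these weights, $\Phi$ therefore
has the least $L^p$ norm for every $p\ge1$. This is the familiar optimality of
the score function, compare \cite{FLLL}.

2. The construction in \cite{AT} has two features beyond the statements of its
theorems which ours does not share. It expresses the weight through the
derivative flow and the Malliavin covariance, which is useful for simulation.
Its authors also observe that it tolerates certain failures of \eqref{H1}
along hypersurfaces. Our argument needs the conclusions of
Theorem~\ref{Hormander} and the bracket condition at the single point $o$; it
gives no formula at a point where that condition fails.

3. Derivatives of higher order require no further work. By \eqref{H1} there is
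a frame near $o$ consisting of elements of
$\operatorname{Lie}(\partial_s+A_0,A_1,\dots,A_r)$. For any differential
operator $\mathscr D$ on $M$, the functional $F\mapsto\mathscr DF(o)$ is a
linear combination of iterated derivatives along this frame, evaluated at $o$.
Hence \eqref{eq:Words} holds for $|\mathscr DF(o)|$, and the same proof
represents $\mathscr DP_tf(x)$ and $\mathscr Du(x)$ by local weights with
moments of all orders.

\end{document}
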